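\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newcommand{\mH}{\mathbb H}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Fp}{\mathcal F^{\mathrm{prop}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ce}{\mathcal C^{\mathrm{emb}}}
\newcommand{\Cf}{\mathcal C^{\mathrm{fin}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Proper Fredholm maps between Hilbert manifolds]{The homotopy classification of proper Fredholm maps between Hilbert manifolds}
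\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the proper Fredholm maps of any index between any two infinite dimensional Hilbert manifolds up to proper Fredholm homotopy. The homotopy classes are the orbits of a group action on twisted stable cohomotopy groups of the target. For maps of index one into Hilbert space we compute these orbits, removing the assumption of simple connectivity from a theorem of Abbondandolo and Rot. We also find that the Fredholm homotopy class of the identity of the projective Hilbert space contains uncountably many proper homotopy classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mH$ be the real separable infinite dimensional Hilbert space and $\Phi_n$ the space of Fredholm operators of index $n$ on it. Hilbert manifolds are connected, paracompact, smooth and modeled on $\mH$, and Fredholm maps are smooth. Kuiper's theorem \cite{kui} provides trivializations of the tangent bundles, unique up to homotopy. A Fredholm map $f:M\to N$ of index $n$ thus determines a map
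\[
(f,df):M\to N\times\Phi_n,
\]
and the homotopy class of this map classifies $f$ up to Fredholm homotopy, see \cite[Proposition 2.24]{et} and \cite[Theorem 1]{ar1}. Our subject is the set $\Fp_n[M,N]$ of \emph{proper} Fredholm maps of index $n$ modulo homotopies $[0,1]\times M\to N$ that are proper and Fredholm.

The earlier classification results that we know of concern the target $N=\mH$. Elworthy and Tromba \cite{et} and Abbondandolo and Rot \cite{ar1} identified $\Fp_n[M,\mH]$ with a set of framed cobordism classes of submanifolds of $M$. This set was computed for $n\le0$ in \cite{ar1}, for $n=1$ and $M$ simply connected in \cite{ar2}, and for $M=\mH$ by Rot and Toussaint \cite{rt}, who obtained the stable homotopy group of spheres $\pi_n^s$ modulo sign. Proper Fredholm maps into other targets were used by Baker and \"Ozel \cite{bo} and by Kreck and Tene \cite{kt} to build geometric cohomology groups. There the domain varies and the relation is cobordism.

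Here we treat all $M$, $N$ and $n$. Let $\theta=(\varphi,A):M\to N\times\Phi_n$ be continuous. Since $\Phi_n\simeq BO$, the map $A$ has an index bundle $\ind A$, a stable vector bundle of virtual rank $n$ over $M$, see \cite{ati}. For $y\in N$, let $M_y$ be the homotopy fiber of $\varphi$ over $y$, and let $M_y^{-A}$ be the Thom spectrum of the pull-back of $-\ind A$ to $M_y$. These spectra form a parametrized spectrum over $N$. Its homotopy classes of sections form an abelian group
\[
\pi^0(N;\theta):=\pi_0\,\Gamma\bigl(N;\ y\mapsto\Omega^\infty M_y^{-A}\bigr),
\]
a twisted stable cohomotopy group of $N$. A homotopy from $\theta$ to itself induces an automorphism of it, so it is acted on by
\[
\Pi(\theta):=\pi_1\bigl(\Map(M,N\times\Phi_n),\theta\bigr).
\]
To a proper Fredholm map $f$ with $(f,df)\simeq\theta$ we shall associate an orbit $\deg f$ of this action. It records the solutions of the equation $f(x)=y$ for all $y$ at once.

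\begin{mainthm}\label{main}
Let $M$ and $N$ be Hilbert manifolds and $n\in\mZ$. Two proper Fredholm maps $f,g:M\to N$ of index $n$ are proper Fredholm homotopic if and only if
\begin{enumerate}[(i)]
\item $(f,df)$ and $(g,dg)$ are homotopic to the same map $\theta:M\to N\times\Phi_n$, and
\item $\deg f=\deg g$ in $\pi^0(N;\theta)/\Pi(\theta)$.
\end{enumerate}
All values of these invariants occur, so that
\[
\Fp_n[M,N]\;\cong\bigsqcup_{[\theta]\in[M,N\times\Phi_n]}\pi^0(N;\theta)/\Pi(\theta).
\]
\end{mainthm}

No finiteness assumption is made on the homotopy type of $M$ or $N$. When $N=\mH$, the theorem reads
\begin{equation}\label{toH}
\Fp_n[M,\mH]\;\cong\bigsqcup_{[A]\in[M,\Phi_n]}\Omega_n(M;A)/[M,O].
\end{equation}
Here $\Omega_n(M;A)$ is the normal bordism group of closed $n$-manifolds $X$ with a map $g:X\to M$ and a stable isomorphism $TX\cong g^*\ind A$. Maps from $M$ to the stable orthogonal group $O$ act by changing this isomorphism. Formula \eqref{toH} is a homotopy theoretic form of the cobordism classification of \cite{et,ar1}.

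In index one we can evaluate it for every $M$. Let $\mZ_A$ be the local system of orientations of $\ind A$, let $\beta:H_2(M;\mZ_2)\to H_1(M;\mZ_A)$ be the Bockstein homomorphism of the sequence $0\to\mZ_A\to\mZ_A\to\mZ_2\to0$, and set
\[
w(A):=w_2(\ind A)+w_1(\ind A)^2\in H^2(M;\mZ_2).
\]
If $f:M\to\mH$ is proper of index one and $df\simeq A$, a regular fiber of $f$ has a fundamental class $h(f)\in H_1(M;\mZ_A)$, which is well defined up to sign.

\begin{mainthm}\label{indexone}
Let $M$ be a Hilbert manifold, $A:M\to\Phi_1$ a continuous map and $h\in H_1(M;\mZ_A)$. The proper Fredholm maps $f:M\to\mH$ with $df\simeq A$ and $h(f)=\pm h$ form exactly two proper Fredholm homotopy classes if
\begin{enumerate}[(i)]
\item $h$ is divisible by two, and
\item $\langle w(A),c\rangle=0$ for every $c\in H_2(M;\mZ_2)$ with $\beta c\in\{0,h\}$.
\end{enumerate}
Otherwise they form exactly one class.
\end{mainthm}

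If $M$ is simply connected, then $h=0$ and (ii) says that $A$ is spin in the sense of \cite{ar2}. We recover the count of that paper, where the two classes are told apart by an invariant $\tau$. Theorem \ref{indexone} should be compared with the computation of cohomotopy groups of closed manifolds in codegree one by Kirby, Melvin and Teichner \cite{kmt} and by Jung and Rot \cite{jr}. The extension problem behind (ii) is the one solved there. Condition (i) and the sign ambiguity come from the action of $[M,O]$.

Targets of infinite homotopy dimension show new behavior. For a compact Lie group $G\subset O(k)$, let $BG$ be the quotient by $G$ of the manifold of orthonormal $k$-frames in $\mH$. For instance, $B\mZ_2$ is the projective space $P(\mH)$.

\begin{maincor}\label{examples}
\begin{enumerate}[(i)]
\item If $G$ has dimension $d$, then $\Fp_n[\mH,BG]\cong\pi^s_{n-d}/\pm$.
\item The proper Fredholm self-maps of $P(\mH)$ that are Fredholm homotopic to the identity form uncountably many proper Fredholm homotopy classes.
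\end{enumerate}
\end{maincor}

For the trivial group, (i) is the classification of \cite{rt}. For $G=S^1$ it gives infinitely many classes of index one between two simply connected manifolds.

The proof of Theorem \ref{main} replaces $N$ by a locally compact polyhedron $K\subset N$ that attracts a flow, and replaces $f$ by the family of maps $f-y$, $y\in K$. Section \ref{factsec} fixes notation, and Section \ref{modelsec} constructs $K$ and the flow. In Section \ref{cyclesec} we introduce Fredholm cycles, which are families of maps with compact zero sets, and in Section \ref{redsec} we show that they represent $\pi^0(N;\theta)$. Section \ref{realsec} contains the main step, the passage from a cycle back to a single proper map. The proof of Theorem \ref{main} is completed in Section \ref{proofsec}, and the other results are deduced in Section \ref{compsec}. Appendix \ref{appsec} contains an extension lemma.

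\section{Some facts about Fredholm maps and their markings}\label{factsec}

We identify $\mH$ with $\ell^2$, with basis $e_1,e_2,\dots$. The span of $e_1,\dots,e_a$ is denoted by $\mR^a$, its orthogonal complement by $\mH^a$, and the corresponding orthogonal projectors by $P_a$ and $P^a$. We set $\mR^\infty:=\bigcup_a\mR^a$.

We use the following classical results. Every Hilbert manifold is diffeomorphic to an open subset of $\mH$, and homotopy equivalent Hilbert manifolds are diffeomorphic \cite{bk,ee,mou}. Every Hilbert manifold has the homotopy type of a countable locally finite simplicial complex \cite{mil}. A Fredholm map is proper on some closed neighborhood of each point \cite{sma}. From now on $M$ and $N$ are open in $\mH$.

Many of our constructions change differentials by operators of finite rank. It is therefore convenient to replace $\Phi_n$ by its image $\overline\Phi_n$ in the Calkin algebra of bounded operators modulo compact ones. The projection $\Phi_n\to\overline\Phi_n$ is a homotopy equivalence, because it has convex fibers and, by the Bartle--Graves theorem, a continuous section. We set
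\[
Y:=N\times\overline\Phi_n,
\]
an open subset of a Banach space, and regard $\theta$ as a map into $Y$. If a map $f$ depends on $x\in\mH$ and possibly on parameters, $\delta f$ denotes the class of $d_xf$ in the Calkin algebra, and $jf:=(f,\delta f)$.

Two remarks on continuous families of paths in $Y$, parametrized by a metric space, will be used repeatedly.

\emph{Transport.} If the end points of the paths are moved by homotopies, the paths can be moved with them, in such a way that a path whose end points stay fixed does not change. It suffices to attach the tracks of the end points, running through each track in a time equal to the minimum of $1/3$ and its diameter.

\emph{Extension.} By Dugundji's theorem, a map from a closed subset of a metric space to an open subset of a Banach space extends to a neighborhood. Hence, if paths are given over a closed subset and their end points over a neighborhood of it, then the paths extend to a smaller neighborhood with the prescribed end points.

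\begin{definition}
A \emph{marking} of a Fredholm map $f:M\to N$ is a continuous family of paths $\gamma(x)$ in $Y$ from $jf(x)$ to $\theta(x)$, $x\in M$. We denote by $\mathcal M(\theta)$ the set of marked proper Fredholm maps, modulo proper Fredholm homotopies equipped with a continuous family of markings.
\end{definition}

The group $\Pi(\theta)$ acts on $\mathcal M(\theta)$ by concatenation.

\begin{lemma}\label{marked}
Forgetting the marking identifies $\mathcal M(\theta)/\Pi(\theta)$ with the set of classes $[f]\in\Fp_n[M,N]$ such that $jf\simeq\theta$.
\end{lemma}

\begin{proof}
A map $f$ has a marking if and only if $jf\simeq\theta$. Markings can be transported along proper Fredholm homotopies. Two markings of the same map differ, up to homotopy, by a loop at $\theta$.
\end{proof}

\section{The models}\label{modelsec}

Let $\mH_{\mathrm{odd}}$ be the closed span of the $e_a$ with $a$ odd. Since $M\cong M\times\mH$, we may assume that
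\begin{equation}\label{Mmodel}
M+\mH_{\mathrm{odd}}=M.
\end{equation}

Let $K$ be a locally finite simplicial complex that is homotopy equivalent to $N$. After attaching a ray, we may take its vertices to be all the positive integers. We realize $K$ in $\mR^\infty\subset\mH$ by placing the vertex $v$ at $2^ve_v$. If $y\in K$ and $v$ is the least element of $\supp y$, then $|y|\ge2^{v-1}$ by the Cauchy--Schwarz inequality. Thus $|y|\geq1$ on $K$, and closed balls meet $K$ in compact sets.

\begin{lemma}\label{flow}
Up to a diffeomorphism, $N$ is an open neighborhood of $K$ in $\mH$ such that $K\hookrightarrow N$ is a homotopy equivalence, and $N$ carries a complete smooth flow $\psi_t$ with the following properties.
\begin{enumerate}[(i)]
\item $\psi_t(K)\subset K$ for $t\ge0$.
\item For each compact $L\subset N$ there are a compact $L'\subset N$ and constants $C,c>0$ such that $\psi_t(y)\in L'$ and $\dist(\psi_t(y),K)\le Ce^{-ct}$ for all $y\in L$ and $t\ge0$.
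\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\mH$ with $m(y):=\sup_vy_v>0$, consider the finite non-empty set
\[
\sigma(y):=\{v\mid y_v\ge m(y)/2\}.
\]
Since $y_v\to0$, we have $\sigma(y')\subset\sigma(y)$ for $y'$ near $y$. Hence
\[
N':=\{y\in\mH\mid m(y)>0\text{ and }\sigma(y)\text{ spans a simplex }|\sigma(y)|\text{ of }K\}
\]
is an open neighborhood of $K$. For $y\in N'$, let $\Delta(y)$ be the convex hull of $y$ and $|\sigma(y)|$. We claim that
\begin{equation}\label{mono}
y'\in\Delta(y)\quad\Longrightarrow\quad m(y')>0\ \text{ and }\ \sigma(y')\subset\sigma(y).
\end{equation}
This is clear for $y'\in|\sigma(y)|$. Any other $y'$ is a positive multiple of a vector obtained from $y$ by increasing only coordinates in $\sigma(y)$, and \eqref{mono} follows. In particular $\Delta(y)\subset N'$.

Choose a smooth partition of unity $\chi_v$ on $N'$ subordinate to the sets $\{y_v>m(y)/2\}$, and set $r(y):=\sum_v\chi_v(y)2^ve_v\in|\sigma(y)|$. The linear homotopy from the identity to $r$ preserves both $N'$ and $K$. So $K\hookrightarrow N'$ is a homotopy equivalence, and we may take $N=N'$.

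Let $\psi_t$ be the flow of the vector field $\kappa(y)(r(y)-y)$. Here $\kappa$ is a smooth positive function, so small that the field has norm at most $\min\{1,\dist(y,\mH\setminus N)\}$. This bound makes the flow complete. By \eqref{mono}, at each point of the compact convex set $\Delta(y)$ the field points towards a point of $|\sigma(y)|$. Hence $\Delta(y)$ is forward invariant, and for $t\geq0$
\[
\psi_t(y)\in e^{-\tau}y+(1-e^{-\tau})|\sigma(y)|,\qquad\tau:=\int_0^t\kappa(\psi_{t'}(y))\,dt'.
\]
This gives (i). For (ii), take $L':=\bigcup_{y\in L}\Delta(y)$. This set is compact because $\sigma$ is upper semicontinuous, and so $\kappa$ has a positive lower bound on it.
\end{proof}

\section{Fredholm cycles}\label{cyclesec}

Let $T$ be a locally finite polyhedron. A map on an open subset of $T\times\mH$, or of $T\times\mR^a$, is \emph{piecewise smooth} if it is smooth over each closed simplex of some triangulation of $T$.

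\begin{definition}
A \emph{cycle} over a continuous map $y:T\to N$ consists of:
\begin{enumerate}[(i)]
\item a piecewise smooth map $s$ from an open subset of $T\times\mH$ to $\mH$, whose zero set $Z$ projects properly to $T$, and such that $d_xs\in\Phi_n$ on $Z$;
\item a \emph{label}, that is, a continuous map $g:Z\to M$ together with a continuous family of paths $\gamma(z)$ in $Y$ from $(y(t),\delta s(z))$ to $\theta(g(z))$, for $z=(t,x)\in Z$.
\end{enumerate}
Two cycles are identified if they have the same zero set and label and their maps agree near the zero set. A cycle is \emph{embedded} if $Z\subset T\times M$ and $g(t,x)=x$. A \emph{homotopy} is a cycle over the composition $[0,1]\times T\to T\to N$.
\end{definition}

A marked proper map $(f,\gamma)$ defines an embedded cycle $c(f,\gamma)$ over the inclusion $K\hookrightarrow N$, namely
\[
s(y,x):=f(x)-y,\qquad(y,x)\in K\times M,
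\]
labelled by the paths $\gamma(x)$.

Cycles pull back under piecewise linear maps. Compatible cycles over the simplices of a triangulation can be glued, after removing a locally finite union of closed sets that miss the zero set. Cycles over singular simplices $\Delta^m\to N$ thus form a simplicial set $\cC$ over the singular complex $\Sing N$, and embedded cycles form a simplicial subset $\Ce$. Lifts of $K\to\Sing N$ are the same as cycles over $K$, and vertical homotopies are the same as homotopies of cycles.

Next we describe the spectra $M_y^{-A}$ in these terms. Let $G_a$ be the Banach manifold of pairs $(D,V)$, where $D:\mH^a\to\mH$ is a bounded injective operator with closed range and $V\subset\mH$ is a complement of its range of dimension $a-n$. It maps to $\overline\Phi_n$ by $(D,V)\mapsto[DP^a]$, compatibly with the stabilization
\[
G_a\to G_{a+1},\qquad(D,V)\mapsto(D|_{\mH^{a+1}},\,V\oplus\mR De_{a+1}).
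\]
Both $G_a$ and the open set of operators in $\Phi_n$ that are injective on $\mH^a$ are affine bundles over the space of operators $D$. These open sets increase and exhaust $\Phi_n$, so the homotopy colimit of the $G_a$ is $\overline\Phi_n$. On $G_a$ the index bundle is $\mR^a-V$, by its definition in \cite{ati}.

Let $E_a$ be the space of tuples $(y,D,V,x,\gamma)$, where $y\in N$, $(D,V)\in G_a$, $x\in M$, and $\gamma$ is a path in $Y$ from $(y,[DP^a])$ to $\theta(x)$. It fibers over $N$, and its fiber over $y$ is the homotopy pull-back of $M_y\to\overline\Phi_n\leftarrow G_a$. Therefore the fiberwise Thom spaces of $V\to E_a$, with the structure maps $(v,\tau)\mapsto v+\tau De_{a+1}$, form the parametrized spectrum $y\mapsto M_y^{-A}$. See \cite{cj,ms} for this language. The group $\Pi(\theta)$ acts on $\pi^0(N;\theta)$ by concatenation with the paths $\gamma$.

\begin{definition}
A \emph{finite cycle} over $y:\Delta^m\to N$ is a map over $y$ from an open set $U\subset\Delta^m\times\mR^a$ to the total space of $V\to E_a$. We require that $D$, $V$ and the vector component $v\in V$ be piecewise smooth, and that $v$ have compact zero set. Only the germ along this zero set is retained, and a finite cycle is identified with its stabilization on $U\times\mR$.
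\end{definition}

Finite cycles form a simplicial set $\Cf$ over $\Sing N$. The formula
\begin{equation}\label{affine}
s(t,u,w):=v(t,u)+D(t,u)w,\qquad(t,u)\in U,\quad w\in\mH^a,
\end{equation}
is compatible with stabilization. The zero set of $s$ is $v^{-1}(0)\times\{0\}$, and $\delta s=[DP^a]$. We obtain maps
\begin{equation}\label{zigzag}
\Cf\longrightarrow\cC\longleftarrow\Ce
\end{equation}
over $\Sing N$, which commute with concatenation by loops at $\theta$.

\begin{lemma}\label{kan}
The three simplicial sets in \eqref{zigzag} are Kan fibrations over $\Sing N$. The vertical homotopy classes of lifts of $K\to\Sing N$ to $\Cf$ are in $\Pi(\theta)$-equivariant bijection with $\pi^0(N;\theta)$.
\end{lemma}

\begin{proof}
Let $y:\Delta^m\to N$ be given, with a cycle over a horn. Pull the cycle back by a piecewise linear retraction $r$ onto the horn, and transport the initial points of its paths along $y((1-\lambda)r(t)+\lambda t)$, $\lambda\in[0,1]$. This fills the horn.

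The rest is the usual collapse construction. A map over $y$ from $\Delta^m\times S^a$ to the fiberwise Thom space, preserving base points, has a germ along the preimage of the zero section. Conversely, a germ yields such a map if we divide $v$ by a function $U\to[0,1]$ which has compact support and equals $1$ near $v^{-1}(0)$. These functions form a convex set, and the same operation deforms any map into one obtained from its germ. Applying this to a simplex and to its boundary, we see that passing to germs is a weak equivalence on the fibers over $\Sing N$. Requiring piecewise smoothness does not change the weak homotopy type of these fibers. Indeed, we can approximate $(D,V,v)$ on a compact neighborhood of the zero set, relative to $\partial\Delta^m$ and without creating zeros on the frontier of this neighborhood, and transport the paths.

So $\Cf$ is a model of the fibration with fibers $\Omega^\infty M_y^{-A}$. Since $K\hookrightarrow N$ is a homotopy equivalence, homotopy classes of sections may be computed over $K$.
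\end{proof}

\section{Reduction to finite and to embedded cycles}\label{redsec}

We now show that the maps \eqref{zigzag} are weak equivalences on each fiber. In both cases we are given a cycle over a constant map $\Delta=\Delta^m\to N$, $m\ge0$, and a lift of its restriction to $\partial\Delta$. We have to deform the cycle, relative to $\partial\Delta$, until the lift extends. After pulling back by a map $\Delta\to\Delta$ that collapses a collar onto $\partial\Delta$, we may assume that the lift is given over this collar. Note that $Z$ is compact.

The first lemma is a Lyapunov--Schmidt reduction with parameters. For compact perturbations of linear operators, reductions of this kind are used in \cite{sva,bf}.

\begin{lemma}\label{finite}
The map $\Cf\to\cC$ is a weak equivalence on each fiber.
\end{lemma}

\begin{proof}
Write $x=(u,w)\in\mR^a\oplus\mH^a$. Take $a$ so large that the given lift is defined at level $a$ and that $\partial_ws$ is injective on $Z$. Then $s$ is injective in the variable $w$ near each point of $Z$. By compactness there is $\epsilon>0$ such that points of $Z$ with the same $(t,u)$ and distance less than $\epsilon$ coincide. This persists when $a$ increases. We increase $a$ until $|w|<\epsilon/2$ on $Z$. Then $Z$ projects injectively onto a compact set $\bar Z\subset\Delta\times\mR^a$.

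Left inverses form a convex set. So near $Z$ we can choose a piecewise smooth family $L(t,u,w)$ of left inverses of $\partial_ws$ whose kernel, for $t$ near $\partial\Delta$, is the given space $V$. On $Z$ we have $\partial_w(Ls)=I$. By the implicit function theorem and the injectivity of $Z\to\bar Z$, the set $\{Ls=0\}$ coincides near $Z$ with the graph of a piecewise smooth map $w_0(t,u)$, defined near $\bar Z$. For $t$ near $\partial\Delta$ we have $Ls=w$, and hence $w_0=0$. The homotopy $s(t,u,w+\lambda w_0(t,u))$ reduces us to the case $w_0\equiv0$. Set
\[
v(t,u):=s(t,u,0),\qquad D(t,u):=\partial_ws(t,u,0),\qquad V(t,u):=\ker L(t,u,0).
\]
Then $v\in V$, and these data extend the given ones. The maps $s_\lambda:=(1-\lambda)s+\lambda(v+Dw)$ satisfy
\[
|L(t,u,0)\,s_\lambda(t,u,w)-w|\le|w|/2
\]
near $Z$, so they all have the zero set $Z$ there. Neither homotopy changes $\delta s$ on the zero set, so the label can be kept. Finally we extend the label to a neighborhood of $\bar Z$ in $\Delta\times\mR^a$, keeping the given extension over $\partial\Delta$. The result is a finite cycle whose image under \eqref{affine} is $s_1$.
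\end{proof}

The second lemma uses Klee's device of moving a compact set by two shears.

\begin{lemma}\label{embed}
The map $\Ce\to\cC$ is a weak equivalence on each fiber.
\end{lemma}

\begin{proof}
Let $\mu:\Delta\to[0,1]$ be piecewise linear and zero on $\partial\Delta$, with the closure of $\{\mu<1\}$ contained in the interior of the collar. Choose $\epsilon>0$ such that the $3\epsilon$-neighborhood of $g(Z)$ lies in $M$. The map $g(t,x)-x$ is uniformly continuous on $Z$ and vanishes over the collar. So for large $a$ a partition of unity gives a smooth compactly supported map $k:\Delta\times\mR^a\to\mR^a$, vanishing where $\mu<1$, with
\[
|x+k(t,P_ax)-g(t,x)|<\epsilon\qquad\text{on }Z.
\]
Fix $\epsilon'>0$ with $\epsilon'|x|<\epsilon$ on $Z$. For $l\ge a$ define
\[
J:\mR^a\to\mH,\quad Je_i:=\epsilon'e_{l+i},\qquad J^+:\mH\to\mR^a,\quad J^+x:=\frac1{\epsilon'}\sum_{i=1}^ax_{l+i}e_i.
\]
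We take $l$ so large that $|k(t,P_ax+J^+x)-k(t,P_ax)|<\epsilon$ on $Z$. Since $P_aJ=0$ and $J^+k=0$, the maps
\[
x\mapsto x+\lambda\mu(t)JP_ax\qquad\text{and}\qquad x\mapsto x+\lambda k(t,J^+x)
\]
are diffeomorphisms of $\mH$. Let $F_{\lambda,t}$ be the first followed by the second. It is the identity when $\lambda=0$ or $t\in\partial\Delta$, and $\delta F_{\lambda,t}=1$. Moreover,
\[
F_{1,t}(x)=x+\mu JP_ax+k(t,\mu P_ax+J^+x)
\]
is $3\epsilon$-close to $g(t,x)$ on $Z$. We push the cycle forward by $F_{\lambda,t}$, keeping its label. Then we move $g(t,x)$ linearly to $F_{1,t}(x)$ inside $M$ and transport the paths. The resulting cycle is embedded.
\end{proof}

A map of Kan fibrations which is a weak equivalence on each fiber is a fiber homotopy equivalence. Denoting by $\mathcal E(\theta)$ the set of embedded cycles over $K$ modulo embedded homotopies, we conclude from Lemmas \ref{kan}, \ref{finite} and \ref{embed}:

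\begin{proposition}\label{cycles}
There is a $\Pi(\theta)$-equivariant bijection $\mathcal E(\theta)\cong\pi^0(N;\theta)$.
\end{proposition}

\section{How to turn a cycle into a proper map}\label{realsec}

Throughout this section $B$ is a point or the interval $[0,1]$, and $s(b,y,x)$ is an embedded cycle over the projection $T:=B\times K\to N$. If $B=[0,1]$, we assume that for $i=0,1$ and $|b-i|\le1/3$ the cycle is $c(f_i,\gamma_i)$, where $(f_i,\gamma_i)$ is a marked proper map. A \emph{deformation} is a homotopy of embedded cycles that is stationary for $b$ near $\partial B$. Labels are transported along deformations without further mention. The letter $Z$ always denotes the zero set over $T$.

\begin{lemma}\label{smooth}
After a deformation, $s$ is the restriction of a smooth map on an open subset of $B\times\mH\times M$, which equals $f_i(x)-y$ for $b$ near $i\in\partial B$.
\end{lemma}

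\begin{proof}
Triangulate $T$ so that $s$ is smooth over each simplex and $b$ varies by less than $1/24$ on each simplex. For a vertex $p$ with open star $S_p$, set
\[
O_p:=\bigl\{t\in B\times\mH\bigm|\dist(t,S_p)<\min\{\dist(t,T\setminus S_p),1/24\}\bigr\}.
\]
Then $O_p\cap T=S_p$. If finitely many $O_p$ have a common point $t$, then a point of $T$ almost nearest to $t$ lies in all the corresponding $S_p$, so these vertices span a simplex. Take a smooth partition of unity $\chi_p$ on $\bigcup O_p$ subordinate to the $O_p$, and set $r:=\sum\chi_p\,p$. Locally, $r$ takes its values in a single closed simplex. It maps each simplex of $T$ into itself and changes $b$ by less than $1/12$.

Let $\mu:B\to[0,1]$ be smooth, zero near $\partial B$ and one on $[1/5,4/5]$. If $B$ is a point, let $\mu=1$. Put $r_\lambda(t):=t+\lambda\mu(b)(r(t)-t)$. Over $T$, the maps $s(r_\lambda(t),x)$ form a deformation. The last of them extends smoothly, by $s(r(t),x)$ for $1/5<b<4/5$ or if $B$ is a point, and by $f_i(x)-y(r_1(t))$ for $|b-i|<1/4$.
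\end{proof}

The partial derivative $\partial_ys:\mH\to\mH$ is now defined. For a cycle of the form $f(b,x)-y$ it equals $-I$, and $Z$ embeds in $B\times M$. The next lemma brings us close to this situation.

\begin{lemma}\label{general}
After a further deformation, we also have:
\begin{enumerate}[(i)]
\item the projection $Z\to B\times M$ is injective and proper;
\item at each point of $Z$, the operator $D_\lambda:=(1-\lambda)\partial_ys-\lambda I$ is injective on $\mR^\infty$ for all $\lambda\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z$ is $\sigma$-compact, and the linear span of a $\sigma$-compact set is $\sigma$-compact. Hence the span $S$ of $\mR^\infty$ and of all the vectors $\partial_ys(z)e_v$, $z\in Z$, is $\sigma$-compact. Since $d_xs$ is Fredholm on $Z$, the set $\bigcup_{z\in Z}d_xs(z)^{-1}(S)$ is $\sigma$-compact too. Let $W$ be the span of this set and of the projection of $Z$ to $M$. Then $W$, and its sum with any finite dimensional space, is $\sigma$-compact and therefore meets $\mH_{\mathrm{odd}}$ in a meager set.

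Choose odd integers $a_1<a_2<\cdots$ such that $|x_{a_v}|\le2^{-v}$ whenever $(b,y,x)\in Z$ and $y$ lies in the closed star of $v$. This is possible because that part of $Z$ is compact. Inductively choose $Je_v\in\mH_{\mathrm{odd}}$ with
\[
|Je_v-e_{a_v}|<2^{-v-1},\qquad Je_v\notin W+\mathrm{span}(Je_1,\dots,Je_{v-1}).
\]
This defines a bounded operator $J:\mH\to\mH_{\mathrm{odd}}$, at distance at most $1/2$ from the isometry $e_v\mapsto e_{a_v}$, such that
\begin{equation}\label{generic}
\xi\in\mR^\infty,\quad J\xi\in W\quad\Longrightarrow\quad\xi=0.
\end{equation}
Let $\mu:B\to[0,1]$ be smooth and zero near $\partial B$, and such that $s=f_i(x)-y$ for $b$ in a neighborhood of the closure of $\{\mu<1\}$. If $B$ is a point, let $\mu=1$. By \eqref{Mmodel}, the maps $s(b,y,x-\lambda\mu(b)Jy)$ form a deformation. We claim that its end $s'$ has the required properties. Its zero set is
\[
Z'=\{(b,y,x+\mu(b)Jy)\mid(b,y,x)\in Z\}.
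\]

Where $\mu=0$, both (ii) and the injectivity in (i) are clear. Let $\mu=\mu(b)>0$. If two points $(b,y,x)$ and $(b,y',x')$ of $Z$ satisfy $x+\mu Jy=x'+\mu Jy'$, then $J(y-y')\in W$, so they coincide by \eqref{generic}. Next, $\partial_ys'=\partial_ys-\mu\,d_xs\,J$. If $\lambda<1$ and $(1-\lambda)\partial_ys'\,\xi=\lambda\xi$ for some $\xi\in\mR^\infty$, then $d_xs\,J\xi\in S$. So $J\xi\in W$ and $\xi=0$. The case $\lambda=1$ is trivial.

It remains to check properness. Let $(b_k,y_k,x_k)\in Z$ and $\mu_k:=\mu(b_k)$, and assume that $(b_k,x_k+\mu_kJy_k)$ converges in $B\times M$. As $Z\to T$ is proper, it suffices to exclude that $|y_k|\to\infty$. In that case $\min\supp y_k\to\infty$, because $K$ is locally finite. So the orthogonal projectors $Q_k$ onto $\mathrm{span}\{e_{a_v}\mid v\in\supp y_k\}$ tend strongly to zero, and $Q_k(x_k+\mu_kJy_k)\to0$. We also have $Q_kx_k\to0$, by the choice of the $a_v$, and $|Q_kJy_k|\ge|y_k|/2$. Therefore $\mu_k|y_k|\to0$. It follows that $x_k$ converges in $M$ and that $\mu_k<1$ for large $k$. The latter is impossible if $B$ is a point. Otherwise it implies that $y_k=f_i(x_k)$ converges, a contradiction.
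\end{proof}

We now identify $Z$ with its image in $B\times M$, which is closed.

\begin{lemma}\label{germ}
After a further deformation, $s(b,y,x)=f(b,x)-y$. Here $f$ is a smooth map from a neighborhood of $Z$ in $B\times M$ to $N$ such that $d_xf\in\Phi_n$, $f^{-1}(K)=Z$, and $f(b,x)=f_i(x)$ for $b$ near $i\in\partial B$.
\end{lemma}

\begin{proof}
For $z=(b,y,x)\in Z$, let $k(z)$ be the least $k$ such that $\mR^k$ contains a neighborhood of $y$ in $K$. Then $k(z')\le k(z)$ for $z'$ near $z$. We first arrange that
\begin{equation}\label{minusI}
\partial_ys(z)=-I\quad\text{on }\mR^{k(z)},\qquad\forall z\in Z.
\end{equation}
By Lemma \ref{general}(ii), each $z\in Z$ has a neighborhood in $B\times\mH\times M$ on which $D_\lambda|_{\mR^{k(z)}}$ has a left inverse $\mH\to\mR^{k(z)}$, depending smoothly on the point and on $\lambda\in[0,1]$. We take this neighborhood so small that $k\le k(z)$ on its intersection with $Z$. Patching by a partition of unity, we get operators $L_\lambda$ of finite rank such that $L_\lambda D_\lambda=I$ on $\mR^{k(z)}$ at every $z\in Z$. Near $Z$, solve the linear differential equation
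\[
\dot G_\lambda=\dot D_\lambda L_\lambda G_\lambda,\qquad G_0=I,
\]
where the dot means $d/d\lambda$. The operators $G_\lambda$ are invertible, differ from $I$ by compact operators, and equal $I$ for $b$ near $\partial B$. At $z\in Z$ and for $\xi\in\mR^{k(z)}$, the curves $G_\lambda D_0\xi$ and $D_\lambda\xi$ solve the same initial value problem, so $G_1D_0\xi=-\xi$. Thus $G_\lambda s$ is a deformation with constant zero set, and its end satisfies \eqref{minusI}.

Assume \eqref{minusI}. Fix $z=(b_0,y_0,x_0)\in Z$ and let $k=k(z)$. Choose an open ball $R_z\subset\mR^k$ about $y_0$ and an open neighborhood $O_z$ of $(b_0,x_0)$ such that $\|(\partial_ys+I)|_{\mR^k}\|\le1/3$ on their product. After shrinking $O_z$, the equation $P_ks(b,p,x)=0$ has a smooth solution $p=p_z(b,x)\in R_z$ on $O_z$. By Lemma \ref{general}(i), we may also assume that each point of $Z$ over $O_z$ has its $y$-component in the interior of $R_z\cap K$ relative to $K$. Define
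\[
f_z(b,x):=p+s(b,p,x),\qquad p=p_z(b,x).
\]
For $y\in R_z$, the mean value inequality gives
\[
|f_z(b,x)-y-s(b,y,x)|\le\tfrac13|y-p|,\qquad|s(b,y,x)|\ge|P_ks(b,y,x)|\ge\tfrac23|y-p|.
\]
In particular, at the points of $Z$ over $O_z$ we have $p=y$, $f_z=y$ and $\delta f_z=\delta s$. Patch the maps $f_z$ by a partition of unity on $\bigcup O_z$. The resulting map $f$ satisfies $f=y$ and $\delta f=\delta s$ on $Z$, and
\begin{equation}\label{half}
|f(b,x)-y-s(b,y,x)|\le\tfrac12|s(b,y,x)|
\end{equation}
on a neighborhood $\mathcal N$ of $Z$ in $T\times M$. Hence the linear homotopy from $s$ to $f-y$ is a deformation with constant zero set. On a small enough neighborhood of $Z$ in $B\times M$, the map $f$ takes values in $N$, we have $d_xf\in\Phi_n$, and $f(b,x)\in K$ implies $(b,f(b,x),x)\in\mathcal N$. There \eqref{half} gives $f^{-1}(K)=Z$.
\end{proof}

\begin{lemma}\label{global}
The germ of $f$ along $Z$ extends to a smooth family of marked Fredholm maps $f:B\times M\to N$ with $f^{-1}(K)=Z$. The marking restricts to the label on $Z$, and the family equals $(f_i,\gamma_i)$ for $b$ near $i\in\partial B$.
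\end{lemma}

\begin{proof}
Let $B_0$ be a small closed neighborhood of $\partial B$, and let $C:=Z\cup(B_0\times M)$. By means of the $f_i$, we regard $f$ as defined near $C$. The label and the $\gamma_i$ give paths $\gamma$ from $jf$ to $\theta$ over $C$, and we extend these to an open neighborhood $O$ of $C$. Choose a continuous $\mu:B\times M\to[0,1]$ which is zero near $C$ and one near the complement of $O$. Replace $\gamma$ by $\lambda\mapsto\gamma(\mu+(1-\mu)\lambda)$ on $O$ and by the constant path at $\theta$ elsewhere. The initial points of the new paths define a map $B\times M\to Y$, which equals $jf$ near some closed neighborhood $C'$ of $C$. Apply Lemma \ref{extension} to this map on $(B\times M)\setminus Z$, with the closed subset $C'\setminus Z$, and transport the paths.
\end{proof}

This family need not be proper, but its restriction to $Z$ is. We now push the rest of it to infinity. For $N=\mH$ this idea goes back to \cite[Lemma 4.2]{et}, see also \cite{ar1}. The flow of Lemma \ref{flow} makes it available for every $N$.

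\begin{lemma}\label{proper}
There is a smooth homotopy $f^\lambda:B\times M\to N$, $\lambda\in[0,1]$, with $f^0=f$ and $d_xf^\lambda\in\Phi_n$, such that:
\begin{enumerate}[(i)]
\item $f^\lambda=f$ near $Z$ and $(f^\lambda)^{-1}(K)=Z$;
\item $f^1$ is proper;
\item for $b\in\partial B$, the homotopy $(\lambda,x)\mapsto f^\lambda(b,x)$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
For each integer $m$, the compact set $Z\cap\{m\le|f|\le m+1\}$ has a closed neighborhood on which $f$ is proper and $m-1\le|f|\le m+2$. The union $C$ of these neighborhoods is a closed neighborhood of $Z$ on which $f$ is proper. Let $\chi_1,\chi_2,\dots$ be a smooth partition of unity on $B\times M$ such that $f$ is proper on each $\supp\chi_m$, and set $\rho_0:=\sum m\chi_m$. A sublevel set of $\rho_0$ lies in finitely many of the supports, so $f$ is proper on it. Choose a smooth function $\rho\ge0$ which vanishes near $Z$ and satisfies
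\[
\rho\ge\rho_0+1/\dist(f,K)\qquad\text{outside }C.
\]
For $q\in B\times M$ set
\[
f^\lambda(q):=\psi_{-\lambda\rho(q)}(f(q)).
\]
Up to an operator of rank at most one, $d_xf^\lambda$ is the composition of $d_xf$ with an isomorphism, so it lies in $\Phi_n$. Claim (i) follows from Lemma \ref{flow}(i). If $f^\lambda(q)$ lies in a compact set $L$, then $f(q)$ lies in the compact set $L'$ of Lemma \ref{flow}(ii). This proves (iii).

For (ii), let $f^1(q_k)\in L$, so that $f(q_k)\in L'$. If infinitely many $q_k$ lie in $C$, or if $\rho_0(q_k)$ has a bounded subsequence, then $q_k$ has a convergent subsequence. Otherwise $\rho(q_k)\to\infty$ and $\rho(q_k)\dist(f(q_k),K)\ge1$ for large $k$. Since $f(q_k)\in\psi_{\rho(q_k)}(L)$, this contradicts the exponential decay in Lemma \ref{flow}(ii).
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

\begin{proposition}\label{bij}
The map $c:\mathcal M(\theta)\to\mathcal E(\theta)$ is a $\Pi(\theta)$-equivariant bijection.
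\end{proposition}

\begin{proof}
A proper homotopy of marked maps gives a homotopy of embedded cycles, so $c$ is well defined. It clearly commutes with concatenation.

Given an embedded cycle over $K$, apply Section \ref{realsec} with $B$ a point. Lemmas \ref{smooth} to \ref{global} deform the cycle to $f(x)-y$ for a marked Fredholm map $f$. We transport the marking along the homotopy of Lemma \ref{proper}. By (i) of that lemma the cycle does not change, and by (ii) the final map is proper. So $c$ is surjective.

Suppose that $c(f_0,\gamma_0)$ and $c(f_1,\gamma_1)$ are homotopic. After a reparametrization, the homotopy is a cycle as in Section \ref{realsec} with $B=[0,1]$. Lemmas \ref{smooth} to \ref{global} give a family of marked Fredholm maps from $(f_0,\gamma_0)$ to $(f_1,\gamma_1)$. We transport its markings along the homotopy of Lemma \ref{proper}. By (ii) of that lemma, the marked maps $f^1(0,\cdot)$ and $f^1(1,\cdot)$ define the same element of $\mathcal M(\theta)$. By (iii), they are equivalent to $(f_0,\gamma_0)$ and $(f_1,\gamma_1)$, respectively. So $c$ is injective.
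\end{proof}

For a proper Fredholm map $f$ with $jf\simeq\theta$, we choose a marking $\gamma$ and define $\deg f$ to be the $\Pi(\theta)$-orbit of the class of $c(f,\gamma)$ in $\mathcal E(\theta)\cong\pi^0(N;\theta)$. Propositions \ref{cycles} and \ref{bij} give an equivariant bijection $\mathcal M(\theta)\cong\pi^0(N;\theta)$. Passing to orbits and using Lemma \ref{marked}, we obtain Theorem \ref{main}. \qed

\section{Maps of index one and further computations}\label{compsec}

Let $N=\mH$. Restriction to a point $y\in K$ and the Pontryagin--Thom theorem identify $\pi^0(N;\theta)$ with $\pi_0(M^{-A})=\Omega_n(M;A)$. Within its proper homotopy class, we may assume that $f$ has $y$ as a regular value. The section $v$ that the proof of Lemma \ref{finite} associates to $f-y$ is then transverse to zero, and its zero set is a copy of $X=f^{-1}(y)$. So the class of $(f,\gamma)$ is represented by $X$, with the stable isomorphism $TX=\ker df\cong\ind A|_X$ given by $\gamma$. The group $\Pi(\theta)=\pi_1(\Map(M,BO),A)$ is the group $[M,O]$ of homotopy classes of stable automorphisms of $\ind A$. Concatenation with a loop composes the above isomorphism with the corresponding automorphism. This proves \eqref{toH}.

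\begin{proof}[Proof of Theorem \ref{indexone}]
We first determine the group $\Omega_1(M;A)$. This part is classical in substance, compare \cite{kos,jr}. The group is $\pi_1(E)$, where $E$ is the Thom spectrum of the virtual bundle $\mR-\ind A$ of rank zero. A CW model of $M$ with one vertex gives a cell structure on $E$, whose chain complex $(C_*,\partial)$ computes $H_*(M;\mZ_A)$. The mod $2$ Thom class $U$ satisfies
\[
Sq^2U=w_2(-\ind A)\,U=w(A)\,U.
\]
Let $F$ be the fiber of $Sq^2:H\mZ_2\to\Sigma^2H\mZ_2$, and lift $U$ to $F$ over the $1$-skeleton $E^{(1)}$. The induced homomorphism $\pi_1(E^{(1)})\to\pi_1(F)=\mZ_2$ is non-zero on the Hopf class $\eta$ of the bottom cell, because $Sq^2$ detects $\eta$. The exact sequence $\pi_1^s\to\pi_1(E^{(1)})\to C_1\to C_0$ now gives
\[
\pi_1(E^{(1)})\cong\mZ_2\oplus\ker\partial_1,\qquad\eta=(1,0).
\]
The first components of the attaching maps of the $2$-cells form the obstruction cocycle $o:C_2\to\mZ_2$ to extending the lift. It represents $Sq^2U$, that is, $w(A)$. Hence
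\begin{equation}\label{presentation}
\Omega_1(M;A)\cong(\mZ_2\oplus\ker\partial_1)\big/\{(o(c),\partial c)\mid c\in C_2\},
\end{equation}
and the fundamental class is given by the second component.

Let $z$ be a cycle representing $h$. The elements of $\Omega_1(M;A)$ over $h$ are $x:=(0,z)$ and $x+\eta$. A class in $H_2(M;\mZ_2)$ has Bockstein $h$ if and only if it is the reduction of a chain $c$ with $\partial c=2z$. From \eqref{presentation} we read off:
\begin{enumerate}[(a)]
\item $x=x+\eta$ if and only if $w(A)$ is non-zero on some class with Bockstein $0$;
\item $-x=x+\eta$ if and only if $w(A)$ is non-zero on some class with Bockstein $h$.
\end{enumerate}

Now consider the action of $[M,O]=\mZ_2\times[M,SO]$. A constant reflection acts by $-1$. A map $u:M\to SO$ changes the framing of a circle $g:S^1\to M$ by $[u\circ g]\in\pi_1(SO)=\mZ_2$. A non-trivial change can be concentrated in a small arc and split off by a $1$-handle, so it adds $\eta$. If $\alpha$ is the generator of $H^1(SO;\mZ_2)$, we obtain
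\[
u\cdot x=x+\langle u^*\alpha,\,h\bmod2\rangle\,\eta.
\]
Every class in $H^1(M;\mZ_2)$ has the form $u^*\alpha$, because the standard map $\mR P^\infty\to SO$ is an isomorphism on $\pi_1$. Thus the coefficient of $\eta$ vanishes for all $u$ if and only if $h\bmod2=0$, that is, if and only if $h$ is divisible by two.

Each orbit over $\pm h$ contains $x$ or $x+\eta$. If $h$ is not divisible by two, these elements lie in the same orbit. If it is, the orbit of $x$ is $\{x,-x\}$. By (a) and (b), this orbit misses $x+\eta$ exactly when condition (ii) of the theorem holds. The conclusion follows from \eqref{toH}.
\end{proof}

\begin{example}
Let $M=B\mZ_4$. Then $H_1(M;\mZ)=\mZ_4$, and $H_2(M;\mZ_2)=\mZ_2$ is generated by a class with Bockstein $2$. If $A$ is constant, the values $h=0,\pm1,2$ carry $2,1,2$ proper homotopy classes, respectively. If $\ind A=L-\mR$, where $L$ is the plane bundle of the rotation representation of $\mZ_4$, then $w(A)\ne0$ and the numbers are $2,1,1$. Both maps $A$ are trivial on $\pi_2(M)=0$, so the spin condition of \cite{ar2} no longer decides the count.
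\end{example}

\begin{proof}[Proof of Corollary \ref{examples}]
(i) Up to homotopy the only $\theta$ is the constant map, and the spaces $M_y$ are the fibers $G_y$ of $EG\to BG$. So $M_y^{-A}=\Sigma^{-n}\Sigma^\infty(G_y)_+$. The vertical tangent bundle of a principal bundle is trivial, so fiberwise Atiyah duality \cite{cj,ms} identifies this spectrum with the spectrum of maps from $(G_y)_+$ to $S^{d-n}$. The spectrum of sections is therefore that of maps from $EG_+$ to $S^{d-n}$, which is $S^{d-n}$. This is Klein's computation of the dualizing spectrum of $G$, see \cite{kle}. Hence $\pi^0(BG;\theta)=\pi^s_{n-d}$. The group $\Pi(\theta)$ acts through self-equivalences of $S^{d-n}$, hence by signs, and the non-trivial loop in $\Phi_n$ acts by $-1$.

(ii) Let $\theta=(\mathrm{id},I)$. The spaces $M_y$ are contractible and $\ind A$ is trivial, so $\pi^0(P(\mH);\theta)$ is the unreduced stable cohomotopy group $\pi^0(\mR P^\infty)$. By Lin's theorem \cite{lin}, this is the direct sum of $\mZ$ and the $2$-adic integers, which is uncountable. On the other hand, $\Pi(\theta)=\mZ_2\times KO^{-1}(\mR P^\infty)$ is finite. Indeed, by the Atiyah--Segal theorem \cite{as} its second factor is a completion of the finite group $KO^{-1}_{\mZ_2}(\mathrm{pt})=\mZ_2\oplus\mZ_2$. So there are uncountably many orbits.
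\end{proof}

\appendix
\section{Extending Fredholm maps in the complement of $K$}\label{appsec}

The following is a variant of the extension theorem for Fredholm maps in \cite{ar1}, see also \cite{et}. We keep the notation of Section \ref{realsec}.

\begin{lemma}\label{extension}
Let $X\subset B\times\mH$ be open, let $C$ be closed in $X$, and let $(\phi,\alpha):X\to Y$ be continuous. Assume that near $C$ the map $\phi$ is smooth, avoids $K$ and satisfies $\delta\phi=\alpha$. Then $(\phi,\alpha)$ is homotopic, relative to a neighborhood of $C$, to $jf$ for a smooth map $f:X\to N\setminus K$.
\end{lemma}

\begin{proof}
We first push $\phi$ off $K$. Let $C'$ be a closed neighborhood of $C$ on which $\phi$ avoids $K$. Choose a positive continuous function $\epsilon$ with $\epsilon\le\dist(\phi,\mH\setminus N)$ on $X$ and $\epsilon\le\dist(\phi,K)$ on $C'$. Choose a partition of unity $\chi_0,\chi_1,\dots$, with $\chi_0=1$ near $C$ and $\supp\chi_0\subset C'$, and points $y_m$, $m\ge1$, with $|y_m-\phi|<\epsilon$ on $\supp\chi_m$. By Baire's theorem, we can take the $y_m$ linearly independent modulo $\mR^\infty$. The map $\chi_0\phi+\sum_{m\ge1}\chi_my_m$ is $\epsilon$-close to $\phi$, so it is linearly homotopic to $\phi$ in $N$ and avoids $K$ on $C'$. Outside $C'$ it avoids $\mR^\infty$, which contains $K$.

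We may thus assume that $(\phi,\alpha)$ takes values in the open set $Y':=(N\setminus K)\times\overline\Phi_n$. For $q\in X$, let $R(q)$ be the largest open ball about $(\phi,\alpha)(q)$ that is contained in $Y'$. For each $q_0\in X$ there is an affine map $\ell$ of the variable $x$ with $j\ell(q_0)=(\phi,\alpha)(q_0)$, and then $j\ell(q)\in R(q)$ for $q$ near $q_0$. So we can find a new smooth partition of unity $\chi_0,\chi_1,\dots$ and affine maps $\ell_m$ with $j\ell_m(q)\in R(q)$ on $\supp\chi_m$ for $m\geq1$. Here we take $\chi_0$ equal to one near $C$ and supported in an open set on which $\phi$ is smooth and $\delta\phi=\alpha$. Set
\[
f:=\chi_0\phi+\sum_{m\ge1}\chi_m\ell_m.
\]
The terms of $d_xf$ that involve derivatives of the $\chi_m$ have finite rank. Hence
\[
jf(q)=\chi_0(q)\,(\phi,\alpha)(q)+\sum_{m\ge1}\chi_m(q)\,j\ell_m(q)\in R(q),
\]
and the linear homotopy from $(\phi,\alpha)$ to $jf$ stays in $Y'$.
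\end{proof}

\end{document}
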